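\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Eloc}{\mathcal{E}_{\mathrm{loc}}}

\title{Blow Up for Wave Maps from $S^2\times\RR$ to $S^2$\\
via Cauchy Data on the Axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shahshahani's theorem that for each
$\nu\in(\frac12,1]$ there is a co-rotational wave map from $S^2\times\RR$ to
$S^2$, of class $H^{1+\nu-}$, which blows up at $t=0$ by concentrating the
harmonic map $Q(r)=2\arctan r$ at the rate $\lambda(t)=t^{-1-\nu}$. We prescribe
the slope $u_\alpha(t,0)=2\lambda(t)$ at the north pole and solve the equation
sideways, with the polar angle $\alpha$ as the evolution variable. The resulting
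integral operator is positive and has explicit positive eigenfunctions. One
contraction in a weighted supremum norm then leads from $Q(\lambda(t)\alpha)$ to
an exact solution in the light cone. The proof needs no renormalization, no
spectral theory and no modulation analysis.
\end{abstract}

\section{Introduction}

\subsection{Set-up and History}

We consider wave maps $U:S^2\times\RR\to S^2\subset\RR^3$ which in spherical
coordinates $(\alpha,\theta)$ on the domain have the co-rotational form
\[
U=(\cos u,\ \sin u\cos\theta,\ \sin u\sin\theta),\qquad u=u(t,\alpha).
\]
For such maps the wave map system reduces to
\begin{equation}\label{wm}
-u_{tt}+u_{\alpha\alpha}+\cot\alpha\,u_\alpha=\frac{\sin(2u)}{2\sin^2\alpha},
\qquad 0<\alpha<\pi .
\end{equation}

On the flat background $\RR^{2+1}$, Struwe \cite{S} showed that a co-rotational
singularity must concentrate a harmonic map. Krieger, Schlag and Tataru
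\cite{KST} produced such singularities, with profile $Q(\lambda(t)r)$, where
$Q(r)=2\arctan r$, $\lambda(t)=t^{-1-\nu}$ and $\nu>\frac12$. C\^arstea \cite{C}
treated more general targets, and Gao and Krieger \cite{GK} reached all $\nu>0$.
Stable blow up regimes were found by Rodnianski and Sterbenz \cite{RS} for
rotation index at least four, and by Rapha\"el and Rodnianski \cite{RR} for every
index. The theorem reproved here is due to Shahshahani \cite{Sh}, who carried the
construction of \cite{KST} over to equation (\ref{wm}) for $\nu\in(\frac12,1]$.

The proofs in \cite{KST} and \cite{Sh} have two parts. First, a long sequence of
corrections to the profile gives an approximate solution whose error vanishes to
high order at $t=0$. Then this error is removed using the distorted Fourier
transform of the linearized operator. For the quintic wave equation in
$\RR^{3+1}$, Kadar \cite{K} has replaced the second part by energy estimates,
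while keeping an approximate solution of high order. Colbrook's construction of
singular wave maps without symmetry \cite{Co} also starts from such an
approximate solution. Jendrej, Lawrie and Rodriguez \cite{JLR} avoid one by
prescribing the radiation and using modulation theory. They obtain, in the energy
class on $\RR^{2+1}$, rates $\lambda(t)\asymp t^{-1-\nu}|\log t|$ for
$\nu>\frac92$.

\subsection{General Outline}

We start from a feature of the approximate solutions of \cite{KST} and
\cite{Sh}. Each correction there solves an ODE with zero data on the axis
$\alpha=0$, so all the approximate solutions satisfy
\begin{equation}\label{data}
u(t,0)=0,\qquad u_\alpha(t,0)=2\lambda(t).
\end{equation}
We impose (\ref{data}) on the exact solution instead. Equation (\ref{wm}) has
only one space variable, so it is also hyperbolic with $\alpha$ as time, and
(\ref{data}) is a set of singular Cauchy data for this sideways evolution. The
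region determined by the data for $t>0$ is the interior of the light cone
$\alpha=t$, which is where the solution has to be described. The rate
$\lambda(t)$ is now part of the data, and the scaling resonance of the linearized
operator plays no role.

We say that $u$ is of class $H^{1+\nu-}$ on $(0,t_0]\times S^2$ if $(U,U_t)$ is
continuous on $(0,t_0]$ with values in $H^s(S^2)\times H^{s-1}(S^2)$ for every
$s<1+\nu$. The class $C^{\nu+\frac12-}$ consists of the functions whose gradient
is H\"older continuous with every exponent below $\nu-\frac12$, locally uniformly
in $t>0$. The local energy is
\[
\Eloc(u)(t)=\frac12\int_0^t\Big(u_t^2+u_\alpha^2+\frac{\sin^2u}{\sin^2\alpha}\Big)
\sin\alpha\,d\alpha .
\]

\begin{theorem}\label{main}
Let $\nu\in(\frac12,1]$, $\lambda(t)=t^{-1-\nu}$ and $0<t_0<\frac12$. Equation
\eqref{wm} has a solution $u$ of class $H^{1+\nu-}$ on $(0,t_0]\times S^2$ such
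that
\[
u(t,\alpha)=Q(\lambda(t)\alpha)+u^e(t,\alpha),\qquad 0\le\alpha\le t,
\]
where
\[
u^e\in C^{\nu+\frac12-}(\{0<t\le t_0,\ 0\le\alpha\le t\}),\qquad
\Eloc(u^e)(t)\lesssim(t\lambda(t))^{-2}|\log t|^2 .
\]
As $t\to0$ we have $\Eloc(u)(t)\to2$, and for each $M>0$ the energy in
$\{\alpha\le M/\lambda(t)\}$ tends to $2M^2/(1+M^2)$. Thus the energy
concentrates in the region $\alpha\lesssim1/\lambda(t)$, and $u$ blows up at
$t=\alpha=0$.
\end{theorem}

Theorem 1 of \cite{Sh} is stated for small $t_0$ and a fixed large $N$. It allows
a third term $\tilde\varepsilon$ in the decomposition, subject to
$\tilde\varepsilon\in t^NH^{1+\nu-}$, $\tilde\varepsilon_t\in t^{N-1}H^{\nu-}$
and $\Eloc(\tilde\varepsilon)\lesssim t^N$. Here the whole difference
$u-Q(\lambda\alpha)$ has the properties required of $u^e$. So that theorem follows
with $\tilde\varepsilon=0$, and one solution serves for all $N$. The asymptotic
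expansions which \cite{Sh} develops as a tool are neither used nor recovered.

\subsection{Overview of the Proof}

In Section 2 we write $u=Q(R)+\psi/\sqrt{\sin\alpha}$ in the cone, with
$R=\lambda\alpha$, and obtain an equation
$\psi_{\alpha\alpha}-\psi_{tt}=\alpha^{-2}F(t,\alpha,\psi)$. The function $F$ is
globally Lipschitz in $\psi$ with constant $\frac32$. Away from $R\asymp1$ its
derivative in $\psi$ is close to $\frac34$ in the relevant range.

In Section 3 we study the sideways fundamental solution $K$ of
$\alpha^2(\partial_\alpha^2-\partial_t^2)$. For $0<\delta\le1$ it has a positive
eigenfunction of size $\alpha^{3/2}t^{\nu-1}R^\delta$, with eigenvalue
$(\frac34+2\delta+\delta^2)^{-1}$. For $\delta=\frac12$ the eigenvalue is
$\frac12$, so $\psi\mapsto KF(\psi)$ is a contraction. Letting $\delta$ approach
zero gives the bound $\alpha^{3/2}t^{\nu-1}\log(1+R)$, which accounts for the
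logarithm in Theorem \ref{main}.

In Section 4 we solve for $\psi$ and bound its derivatives by integrating along
characteristics. In Section 5 we continue the solution outside the cone, where
the equation is a one dimensional wave equation with a Lipschitz nonlinearity. The
appendix records the two classical facts we use, d'Alembert's formula and the
Sobolev embedding on an interval.

The individual tools are old. Exchanging space and time is a standard device in
the control theory of one dimensional waves; see for instance \cite{Z}. Our
eigenfunctions come from Poisson's formula for the Euler--Poisson--Darboux
equation \cite{W}, and comparison arguments for hyperbolic equations can be found
in \cite[Chapter 4]{PW}. We are not aware of an earlier use of the sideways
problem to construct bubbling solutions.

Implicit constants may depend on $\nu$, and $\nabla=(\partial_t,\partial_\alpha)$.

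\section{The Perturbed Equation}

Fix a smooth function $\chi$ which equals $1$ on $[0,1]$ and $0$ on $[2,\pi]$.
Set $R=\lambda(t)\alpha$ and
\[
u_0=\chi(\alpha)Q(R)+(1-\chi(\alpha))\pi,\qquad
e_0=(\partial_t^2-\partial_\alpha^2-\cot\alpha\,\partial_\alpha)u_0
+\frac{\sin(2u_0)}{2\sin^2\alpha}.
\]
We look for $u$ in the form $u_0+\psi/\sqrt{\sin\alpha}$. Since
\[
\sqrt{\sin\alpha}\,(\partial_\alpha^2+\cot\alpha\,\partial_\alpha)
\frac{\psi}{\sqrt{\sin\alpha}}
=\psi_{\alpha\alpha}+\frac14\Big(1+\frac1{\sin^2\alpha}\Big)\psi,
\]
equation (\ref{wm}) is equivalent to
\begin{equation}\label{psi}
\psi_{\alpha\alpha}-\psi_{tt}=\alpha^{-2}F(t,\alpha,\psi),
\end{equation}
where, with $v=z/\sqrt{\sin\alpha}$,
\[
F(t,\alpha,z)=\alpha^2\sqrt{\sin\alpha}
\Big(e_0+\frac{\sin(2u_0+2v)-\sin(2u_0)}{2\sin^2\alpha}\Big)
-\frac{\alpha^2}4\Big(1+\frac1{\sin^2\alpha}\Big)z .
\]
The function $F$ is smooth for $t>0$ and $0<\alpha<\pi$. We have
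$F(t,\alpha,0)=0$ for $\alpha\ge2$, and
\begin{equation}\label{Fz}
F_z=\frac{\alpha^2}{\sin^2\alpha}\Big(\frac34-2\sin^2(u_0+v)\Big)-\frac{\alpha^2}4 .
\end{equation}

Until Section 5 we work in the open triangle
\[
\DD=\{(t,\alpha):\ 0<\alpha<t,\ t+\alpha<1\}.
\]
There $\alpha<\frac12$, $R<t^{-\nu}$, $u_0=Q(R)$ and $\sin u_0=2R/(1+R^2)$. We use
the weights
\[
\omega=\alpha^{3/2}t^{\nu-1},\qquad m=\omega\min(1,R),\qquad w=\omega\log(1+R).
\]
They satisfy
\begin{equation}\label{weights}
m\lesssim w\le\omega R=\alpha^{5/2}t^{-2},\qquad
\omega R^{1/2}\sin u_0\le2m,\qquad \omega R\sin u_0\le 2m .
\end{equation}

\begin{lemma}\label{Flemma}
The following bounds hold in $\DD$.
\begin{itemize}
\item[(i)] $|F(t,\alpha,0)|\lesssim m$, and $|F_z|\le\frac32$ for all $z\in\RR$.
\item[(ii)] If $|z|\le A\omega R^{1/2}$ then, with constants depending on $A$,
\[
|F_z-\tfrac34|\lesssim\sin u_0,\qquad |tF_t|+|\alpha F_\alpha|\lesssim m .
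\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ denote $t\partial_t$ or $\alpha\partial_\alpha$, acting at fixed $z$. From
$RQ'=\sin Q$ we get $\alpha\partial_\alpha u_0=\sin u_0$ and
$t\partial_tu_0=-(1+\nu)\sin u_0$. Hence $|Zu_0|\le2\sin u_0$ and
\[
e_0=\frac{\sin u_0}{t^2}\Big[1+\nu+(1+\nu)^2\cos u_0
+t^2\,\frac{1-\alpha\cot\alpha}{\alpha^2}
+t^2\Big(\frac1{\sin^2\alpha}-\frac1{\alpha^2}\Big)\cos u_0\Big].
\]
The bracket is a smooth function of
$(t,\alpha,u_0)\in[0,1]\times[0,\frac12]\times[0,\pi]$. By (\ref{weights}),
\begin{equation}\label{F0}
|F(t,\alpha,0)|+|ZF(t,\alpha,0)|\lesssim\alpha^{5/2}t^{-2}\sin u_0\lesssim m .
\end{equation}
For $\alpha<\frac12$ we have $\alpha^2/\sin^2\alpha<\frac{11}{10}$, so (\ref{Fz})
gives $|F_z|\le\frac{11}{10}\cdot\frac54+\frac1{16}<\frac32$. This proves (i).

For (ii), note that $1+R^2\le2t^{-2\nu}$, and therefore
\[
\alpha\le\alpha t^{\nu-1}=t^{2\nu}R\le\sin u_0,\qquad
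v^2\lesssim\alpha^{-1}\omega^2R=t^{4\nu}R^3\le t^{2\nu}R\le\sin u_0 .
\]
Since $|Zv|\le|v|$ and $|\sin(u_0+v)|\le\sin u_0+|v|$, formula (\ref{Fz}) yields
\[
|F_z-\tfrac34|+|ZF_z|\lesssim\alpha^2+(\sin u_0+|v|)^2\lesssim\sin u_0 .
\]
Integrating the bound on $ZF_z$ from $0$ to $z$, and using (\ref{F0}) and
(\ref{weights}), we find $|ZF|\lesssim m+\omega R^{1/2}\sin u_0\lesssim m$.
\end{proof}

\section{The Fundamental Solution and Pointwise Estimates}

By d'Alembert's formula with $\alpha$ as time, the solution of
$\psi_{\alpha\alpha}-\psi_{tt}=\alpha^{-2}g$ with zero data on the axis is
\[
Kg(t,\alpha)=\frac12\int_0^\alpha\int_{t-\alpha+\rho}^{t+\alpha-\rho}
g(s,\rho)\,\frac{ds\,d\rho}{\rho^2}.
\]
If $(t,\alpha)\in\DD$, the triangle of integration lies in $\DD$. The operator $K$
preserves pointwise inequalities. It also commutes with the dilations
$(t,\alpha)\mapsto(\kappa t,\kappa\alpha)$, $0<\kappa\le1$, which map $\DD$ into
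itself.

\begin{lemma}\label{eigen}
For $0<\delta\le1$ let $\mu_\delta=\frac34+2\delta+\delta^2$. There is a smooth
function $\Psi_\delta$ on $\DD$ such that
\[
K\Psi_\delta=\mu_\delta^{-1}\Psi_\delta,\qquad \Psi_\delta\asymp\omega R^\delta,
\]
with constants independent of $\delta$.
\end{lemma}

\begin{proof}
Write $\omega R^\delta=\alpha^\beta t^\gamma$, so that $\beta=\frac32+\delta$ and
$\gamma=\nu-1-\delta(1+\nu)$. Then $\beta(\beta-1)=\mu_\delta$, $-2\le\gamma\le0$
and $\beta+\gamma=\frac12+\nu(1-\delta)\ge\frac12$. With $h(s)=s^\gamma$ define
\[
\Psi_\delta=\alpha^\beta P,\qquad
P(t,\alpha)=\int_{-1}^1h(t+\alpha x)(1-x^2)^{\beta-1}\,dx .
\]
Because $t(1-|x|)\le t+\alpha x\le2t$,
\[
\frac14\int_{-1}^1(1-x^2)^{3/2}\,dx\ \le\ t^{-\gamma}P\ \le\
2^{3/2}\int_{-1}^1(1-|x|)^{-1/2}\,dx ,
\]
which shows that $\Psi_\delta\asymp\omega R^\delta$. An integration by parts gives
\[
P_{tt}-P_{\alpha\alpha}=\int_{-1}^1h''(t+\alpha x)(1-x^2)^\beta\,dx
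=\frac{2\beta}\alpha\int_{-1}^1x\,h'(t+\alpha x)(1-x^2)^{\beta-1}\,dx
=\frac{2\beta}\alpha P_\alpha .
\]
Hence $(\partial_\alpha^2-\partial_t^2)\Psi_\delta=\mu_\delta\alpha^{-2}\Psi_\delta$.
As $\beta>1$, both $\Psi_\delta$ and $\partial_\alpha\Psi_\delta$ tend to zero at
the axis, locally uniformly in $t>0$. We apply d'Alembert's formula from the line
$\alpha=\epsilon$ and let $\epsilon\to0$ to get
$\Psi_\delta=\mu_\delta K\Psi_\delta$.
\end{proof}

Let $X$ be the Banach space of continuous functions on $\DD$ for which
\[
\|\phi\|_X=\sup_\DD|\phi|/\Psi_{1/2}<\infty .
\]
If $\phi\in X$, then $\alpha^{-2}\phi$ is bounded where $t$ is bounded below, so
$K\phi$ is continuous. Since $\mu_{1/2}=2$,
\begin{equation}\label{Knorm}
\|K\phi\|_X\le\tfrac12\|\phi\|_X .
\end{equation}
Note also that $m\lesssim\Psi_\delta$ uniformly in $\delta\in(0,1]$. In particular
$m\in X$. The next lemma will be applied both to $\psi$ and to its difference
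quotients.

\begin{lemma}\label{linear}
Let $B,C_0\ge0$ and $b=\min(\frac32,\ \frac34+C_0\sin u_0)$. If $\phi\in X$
satisfies
\[
|\phi|\le K(b|\phi|+Bm)\quad\text{in }\DD,
\]
then $|\phi|\le CBw$, where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
We first show that for constants $M\ge0$ and $0\le c<\min(2,\mu_\delta)$,
\begin{equation}\label{compare}
|\phi|\le K(c|\phi|+M\Psi_\delta)\quad\Longrightarrow\quad
|\phi|\le\frac{M}{\mu_\delta-c}\Psi_\delta .
\end{equation}
Indeed, inserting the first inequality into itself repeatedly and using Lemma
\ref{eigen} gives
\[
|\phi|\le\Big(\frac c2\Big)^n\|\phi\|_X\Psi_{1/2}
+M\sum_{j=0}^{n-1}\frac{c^j}{\mu_\delta^{j+1}}\Psi_\delta ,
\]
and we let $n\to\infty$.

Now use (\ref{compare}) with $c=\frac32$ and $\delta=\frac12$. This gives
$|\phi|\lesssim B\omega R^{1/2}$, so $|\phi|\sin u_0\lesssim Bm$ by
(\ref{weights}). The hypothesis therefore implies
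$|\phi|\le K(\frac34|\phi|+CBm)$. A second use of (\ref{compare}), with
$c=\frac34$ and $\mu_\delta-c\ge2\delta$, shows that
\[
|\phi|\lesssim B\,\delta^{-1}\omega R^\delta\qquad\text{uniformly in }\delta\in(0,1].
\]
At points where $R\le e$ take $\delta=1$. At the other points take
$\delta=1/\log R$.
\end{proof}

\section{The Profile Modifier}

We can now solve (\ref{psi}) exactly inside the cone. The modifier $u^e$ of
Theorem \ref{main} will be $\psi/\sqrt{\sin\alpha}$.

\begin{theorem}\label{cone}
Equation \eqref{psi} has a solution $\psi\in C^2(\DD)$ which, together with
$G=\alpha^{-2}F(t,\alpha,\psi)$, satisfies
\begin{equation}\label{first}
|\psi|+\alpha|\psi_\alpha|+t|\psi_t|\lesssim w,\qquad
|G|+t|G_t|\lesssim\alpha^{-2}w,
\end{equation}
and
\begin{equation}\label{second}
|\nabla^2\psi|\lesssim
\begin{cases}
\alpha^{-2}w,&\alpha\le t/2,\\
(t-\alpha)^{\nu-\frac32}\,|\log(t-\alpha)|,&\alpha\ge t/2 .
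\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: existence and size.} By Lemma \ref{Flemma}(i) and (\ref{Knorm}), the
map $\psi\mapsto K[F(t,\alpha,\psi)]$ sends $X$ to itself and has Lipschitz
constant at most $\frac32\cdot\frac12<1$. Let $\psi$ be its fixed point, and choose
$A$ with $|\psi|\le A\omega R^{1/2}$. By Lemma \ref{Flemma} there is a $C_0$ such
that, with $b$ as in Lemma \ref{linear},
\begin{equation}\label{b}
|F_z(t,\alpha,z)|\le b(t,\alpha)\qquad\text{whenever }|z|\le A\omega R^{1/2}.
\end{equation}
Thus $|F(t,\alpha,\psi)|\le b|\psi|+Cm$. Lemma \ref{linear} gives $|\psi|\lesssim w$,
and then $|G|\lesssim\alpha^{-2}w$. In particular, by (\ref{weights}), $G$ extends
continuously by zero to the axis.

\medskip
\emph{Step 2: first derivatives.} By Lemma \ref{dalembert} in the appendix, $\psi$
is $C^1$, solves (\ref{psi}) in the sense of distributions, and
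\begin{equation}\label{char}
(\partial_\alpha\pm\partial_t)\psi(t,\alpha)
=\int_0^\alpha G(t\pm(\alpha-\rho),\rho)\,d\rho .
\end{equation}
Put $\sigma=t-\alpha$ and, for $j=0,1$,
\[
I_j=\int_0^\alpha\frac{w(\sigma+\rho,\rho)}{\rho^2(\sigma+\rho)^j}\,d\rho
=\int_0^\alpha\rho^{-\frac12}(\sigma+\rho)^{\nu-1-j}
\log\Big(1+\frac{\rho}{(\sigma+\rho)^{1+\nu}}\Big)d\rho .
\]
Since $w$ is decreasing in $t$, both integrals in (\ref{char}) are $O(I_0)$. If
$\alpha\le t/2$, then $t/2\le\sigma+\rho\le t$, and so
\begin{equation}\label{Iin}
I_j\lesssim t^{-j}\alpha^{-1}w,\qquad j=0,1 .
\end{equation}
If $\alpha\ge t/2$, we use $\sigma+\rho\ge\rho$ and $\nu>\frac12$ to get
\[
I_0\le\int_0^\alpha\rho^{\nu-\frac32}\log(1+\rho^{-\nu})\,d\rho
\lesssim\alpha^{\nu-\frac12}|\log\alpha|\lesssim\alpha^{-1}w .
\]
Hence $\alpha|\nabla\psi|\lesssim w$ throughout $\DD$.

\medskip
\emph{Step 3: a better bound for the time derivative.} For $\frac12\le\kappa<1$ let
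$\psi^\kappa(t,\alpha)=\psi(\kappa t,\kappa\alpha)$. As $K$ commutes with
dilations,
\[
\psi^\kappa-\psi=K\big[F(\kappa t,\kappa\alpha,\psi^\kappa)-F(t,\alpha,\psi)\big].
\]
The weights $\omega$, $\omega R^{1/2}$ and $\omega R$ are homogeneous of positive
degree in $(t,\alpha)$. So along the whole segment from $(\kappa t,\kappa\alpha)$ to
$(t,\alpha)$ we have $m\le m(t,\alpha)$, and the number $z=\psi^\kappa(t,\alpha)$
satisfies $|z|\le A\omega R^{1/2}$. In particular $\psi^\kappa\in X$. Lemma
\ref{Flemma}(ii) on this segment, followed by (\ref{b}), gives
\[
|F(\kappa t,\kappa\alpha,\psi^\kappa)-F(t,\alpha,\psi)|
\le C(1-\kappa)m+b|\psi^\kappa-\psi| .
\]
By Lemma \ref{linear}, $|\psi^\kappa-\psi|\lesssim(1-\kappa)w$. Letting $\kappa\to1$
we find $|t\psi_t+\alpha\psi_\alpha|\lesssim w$, and then $t|\psi_t|\lesssim w$ by
Step 2. It follows that $G_t=\alpha^{-2}(F_t+F_z\psi_t)$ satisfies
$t|G_t|\lesssim\alpha^{-2}w$. This proves (\ref{first}).

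\medskip
\emph{Step 4: second derivatives.} The function $G_t$ is continuous in $\DD$, and by
Step 3 it extends continuously by zero to the axis. So $\psi\in C^2$ by Lemma
\ref{dalembert}. Differentiating (\ref{char}) in $t$ and using
$\psi_{\alpha\alpha}=\psi_{tt}+G$, we obtain
\[
|\nabla^2\psi|\lesssim I_1+\alpha^{-2}w .
\]
For $\alpha\le t/2$, the bound (\ref{second}) now follows from (\ref{Iin}). For
$\alpha\ge t/2$ we have $\sigma\le\alpha<\frac12$. Then
$\alpha^{-2}w\lesssim\sigma^{\nu-\frac32}|\log\sigma|$, and
\[
I_1\le\log(1+\sigma^{-\nu})\int_0^\infty\rho^{-\frac12}(\sigma+\rho)^{\nu-2}\,d\rho
\lesssim\sigma^{\nu-\frac32}|\log\sigma| . \qedhere
\]
\end{proof}

\section{The Blow Up Construction: Proof of Theorem \ref{main}}

Fix $t_0<\frac12$, so that $\{0<\alpha<t\le t_0\}\subset\DD$, and let $\psi$ and $G$
be given by Theorem \ref{cone}. Since $w\le\alpha^{5/2}t^{-2}$, for $\alpha\le t/2$
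we have
\begin{equation}\label{axis}
\nabla^k\psi=O(\alpha^{\frac52-k})\quad(k=0,1,2),\qquad |G|+|G_t|=O(\alpha^{\frac12}),
\end{equation}
locally uniformly in $t>0$. Extend $\psi$ and $G$ by zero to $\alpha\le0$. Then
$\psi$ is a $C^2$ solution of $\psi_{\alpha\alpha}-\psi_{tt}=G$ on
$\{0<t\le t_0,\ -\infty<\alpha<t\}$. Below, $p$ is any exponent with
\begin{equation}\label{p}
\tfrac32-\nu<\tfrac1p<1 .
\end{equation}
Such exponents exist because $\nu>\frac12$, and they satisfy $p<2$ because
$\nu\le1$.

\medskip
\emph{Step 1: extension to the sphere.} As in \cite{KST} and \cite{Sh}, we extend
the data at $t=t_0$ and solve backwards in time. By (\ref{second}) and
(\ref{axis}), the pair $(\psi,\psi_t)(t_0,\cdot)$ belongs to $W^{2,p}\times W^{1,p}$
on $(-\infty,t_0)$. Continue it to $[t_0,\infty)$ by smooth functions which vanish
for $\alpha\ge2$ and match the limits of $\psi$, $\psi_\alpha$ and $\psi_t$ at
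$\alpha=t_0$. The resulting data lie in $W^{2,p}(\RR)\times W^{1,p}(\RR)$ for all
$p$ in (\ref{p}). The free wave with these data at time $t_0$ has the form
\[
\psi^{\rm free}=f_+(\alpha+t)+f_-(\alpha-t),\qquad
f_\pm\in W^{2,p}_{\rm loc}(\RR)\subset C^1(\RR).
\]
Define
\[
\GG(t,\alpha,z)=
\begin{cases}
G(t,\alpha),&\alpha<t,\\
\alpha^{-2}F(t,\alpha,z),&t\le\alpha\le3,\\
0,&\alpha>3,
\end{cases}
\]
and consider on $(0,t_0]\times\RR$ the Volterra equation
\begin{equation}\label{volterra}
\tilde\psi(t,\alpha)=\psi^{\rm free}(t,\alpha)
-\frac12\int_t^{t_0}\int_{\alpha-(s-t)}^{\alpha+(s-t)}
\GG(s,\rho,\tilde\psi(s,\rho))\,d\rho\,ds .
\end{equation}
On each strip $[t_1,t_0]\times\RR$ with $t_1>0$, the function $\GG(t,\alpha,0)$ is
bounded, and by (\ref{Fz}) $\GG$ is uniformly Lipschitz in $z$. The Picard iterates
starting from $\psi^{\rm free}$ therefore converge uniformly on each such strip. The
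limit $\tilde\psi$ is a continuous solution of (\ref{volterra}).

If $\alpha<t$, the triangle in (\ref{volterra}) lies in $\{\rho<s\}$, where $\GG=G$.
So $\tilde\psi=\psi$ there by d'Alembert's formula. If $\alpha\ge2+t_0-t$, every
iterate vanishes, because $\GG(s,\rho,0)=0$ for $\rho\ge2$. So $\tilde\psi=0$ for
$\alpha\ge\frac52$. Consequently $\tilde G=\GG(t,\alpha,\tilde\psi)$ equals
$\alpha^{-2}F(t,\alpha,\tilde\psi)$ for all $0<\alpha<\pi$, and it vanishes outside
$0<\alpha<\frac52$. Thus $\tilde\psi$ solves (\ref{psi}), and
\[
u=u_0+\tilde\psi/\sqrt{\sin\alpha}
\]
solves (\ref{wm}) for $0<t\le t_0$ and $0<\alpha<\pi$. In the cone
$u=Q(R)+u^e$, with $u^e=\tilde\psi/\sqrt{\sin\alpha}$.

\medskip
\emph{Step 2: regularity.} The function $\tilde G$ is continuous; at $\alpha=0$ this
follows from (\ref{axis}). By Lemma \ref{dalembert}, $\tilde\psi\in C^1$. The chain
rule and (\ref{axis}) then show that $\tilde G_t$ is continuous. Using Lemma
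\ref{dalembert} again, we conclude that
\begin{equation}\label{split}
\tilde\psi-f_+(\alpha+t)-f_-(\alpha-t)\in C^2((0,t_0]\times\RR).
\end{equation}
We fix $t_1>0$ and consider three regions for $t\in[t_1,t_0]$.

Near the south pole $u=\pi$, so $U$ is constant.

On a compact interval $J\subset(0,\pi)$, formula (\ref{split}) shows that $(u,u_t)$
is continuous in $t$ with values in $W^{2,p}(J)\times W^{1,p}(J)$. As $u\in C^1$, the
same holds with $\sin u$ or $\cos u$ in place of $u$. By Lemma \ref{sobolev},
$(U,U_t)$ is continuous in $H^s\times H^{s-1}$ on $\{\alpha\in J\}$ for
$s<\frac52-\frac1p$. By the same lemma applied to $f_\pm$, the gradient
$\nabla\tilde\psi$ is H\"older continuous in $(t,\alpha)$ with exponent $1-\frac1p$.
As $\frac1p$ decreases to $\frac32-\nu$, these two exponents increase to $1+\nu$ and
$\nu-\frac12$.

Near the north pole, (\ref{axis}) gives $\nabla^ku^e=O(\alpha^{2-k})$ for $k\le2$.
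So $u^e$ is $C^{1,1}$ up to the axis, and (\ref{data}) holds. For the same reason
$u^ee^{i\theta}$ is a $C^{1,1}$ function of $t$ and the normal coordinate
$\alpha e^{i\theta}$, while $Q(\lambda\alpha)e^{i\theta}$ is smooth in these
variables. Now $U$ is the image of $ue^{i\theta}$ under the exponential map of the
target. Hence $U$ is $C^{1,1}$ near the axis, and it solves the wave map system
across it. In this region $(U,U_t)$ is bounded in $H^2\times H^1$ and continuous in
$H^1\times L^2$. By interpolation it is continuous in $H^s\times H^{s-1}$ for $s<2$.

Therefore $u$ is of class $H^{1+\nu-}$ on $(0,t_0]\times S^2$, and
$u^e\in C^{\nu+\frac12-}$ on $\{0<t\le t_0,\ 0\le\alpha\le t\}$.

\medskip
\emph{Step 3: energy.} In the cone $\log(1+R)\le\log(1+t^{-\nu})\lesssim|\log t|$, so
(\ref{first}) gives
\begin{equation}\label{grad}
|\nabla u^e|+\frac{|u^e|}{\sin\alpha}\lesssim\alpha^{-3/2}w\lesssim t^{\nu-1}|\log t| .
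\end{equation}
Squaring and integrating over $0<\alpha<t$, we obtain
\[
\Eloc(u^e)(t)\lesssim t^{2\nu}|\log t|^2=(t\lambda)^{-2}|\log t|^2 .
\]

Finally let $0<M\le t\lambda$. The energy of $u$ in $\{R\le M\}$ is the squared norm
of the vector $(u_t,u_\alpha,\sin u/\sin\alpha)$ in
$L^2(\{R\le M\},\frac12\sin\alpha\,d\alpha)$. By (\ref{grad}), replacing $u$ by $u_0$
changes this norm by $O(t^\nu|\log t|)$. The component $\partial_tu_0$ has squared
norm
\[
\lesssim(t\lambda)^{-2}\int_0^{t\lambda}\sin^2Q(R)\,R\,dR\lesssim t^{2\nu}|\log t| .
\]
The other two components are $\sin u_0/\alpha$ and $\sin u_0/\sin\alpha$. Together
they contribute
\[
(1+O(t^2))\int_0^M\sin^2Q(R)\,\frac{dR}R=(1+O(t^2))\frac{2M^2}{1+M^2}.
\]
Taking $M=t\lambda$, or keeping $M$ fixed, gives the two limits in Theorem
\ref{main}. In particular $(U,U_t)$ has no limit in $H^1\times L^2$ as $t\to0$. This
proves Theorem \ref{main}. \qed

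\section{Appendix}

We record the two classical facts used above. The first is applied with
$(\tau,x)=(\alpha,t)$ in Section 4, and with $(\tau,x)=(t_0-t,\alpha)$ in Section 5.

\begin{lemma}\label{dalembert}
Let $g(\tau,x)$ be continuous on the triangle $\{\tau\ge0,\ |x-x_0|+\tau\le T\}$, and
set
\[
y(\tau,x)=\frac12\int_0^\tau\int_{x-(\tau-\eta)}^{x+(\tau-\eta)}g(\eta,\xi)\,d\xi\,d\eta .
\]
Then $y\in C^1$, $y_{\tau\tau}-y_{xx}=g$ in the sense of distributions, and
\[
(\partial_\tau\pm\partial_x)y=\int_0^\tau g(\eta,x\pm(\tau-\eta))\,d\eta
=\int_0^\tau g(\tau-\eta,x\pm\eta)\,d\eta .
\]
If one of $g_x$, $g_\tau$ exists and is continuous, then $y\in C^2$.
\end{lemma}

\begin{proof}
For smooth $g$ the first assertions are d'Alembert's formula, and they pass to
uniform limits. For the last assertion, differentiate the first line integral in
$x$, or the second in $\tau$. This shows that two of the three second derivatives of
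$y$ are continuous, and the equation gives the third.
\end{proof}

\begin{lemma}\label{sobolev}
Let $J$ be a compact interval, $1<p<2$ and $k\in\{1,2\}$. Then $W^{k,p}(J)$ embeds
continuously in $C^{k-1,1-\frac1p}(J)$, and in $H^s(J)$ for $s<k+\frac12-\frac1p$.
\end{lemma}

\begin{proof}
This is the Sobolev embedding theorem in one variable; see
\cite[Sections 2.7.1 and 3.3.1]{T}.
\end{proof}

\end{document}
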